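\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\O{\Omega}
\def\S{\Sigma}
\def\n{\nabla}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\rr{\mathbb{R}}
\def\bb{\mathbb{B}}
\def\ep{\varepsilon}

\begin{document}

\title[A Heintze-Karcher type inequality]{An elementary proof of a Heintze-Karcher type inequality for capillary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give an elementary proof of the Heintze-Karcher type inequalities of Jia, Xia and Zhang for capillary hypersurfaces with contact angle $\theta\in(0,\frac\pi2]$ in a half space or a half ball, including the case of equality. No boundary value problem is solved. A quadratic change of variables lets us treat the two containers at once, and the inequalities then follow from the area formula and the Cauchy-Schwarz inequality.
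\end{abstract}

\maketitle

\section{Introduction}

By Alexandrov's theorem \cite{Ale62}, round spheres are the only closed, connected, embedded hypersurfaces of constant mean curvature in $\rr^{n+1}$. One route to this theorem combines the Minkowski formula with the Heintze-Karcher inequality
\begin{equation}\label{hk}
\int_{\p\O}\frac1H\,dA\ge\frac{n+1}{n}|\O|,
\end{equation}
valid for smooth bounded domains whose boundary is mean convex, that is, has mean curvature $H>0$. There are two classical proofs of \eqref{hk}. Ros \cite{Ros87} inserted the solution of a Dirichlet problem into Reilly's formula \cite{Rei77}. Montiel-Ros \cite{MR91}, following Heintze-Karcher \cite{HK78}, covered $\O$ by normal segments and applied the area formula.

A hypersurface in a container is called $\theta$-capillary if it meets the wall at the constant angle $\theta$. Alexandrov type theorems in this setting go back to Wente \cite{Wen80} for the half space $\rr^{n+1}_+=\{x_{n+1}>0\}$ and to Ros-Souam \cite{RS97} for the unit ball $\bb^{n+1}$. Wang-Xia \cite{WX19} found a weighted version of \eqref{hk} for $\theta=\frac\pi2$ in the half ball $\bb^{n+1}_+=\bb^{n+1}\cap\rr^{n+1}_+$. The following two theorems, which allow acute angles, are due to Jia-Xia-Zhang \cite{JXZ23}, and our purpose is to give a simpler proof of them.

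In both statements, $\O$ is the domain between $\S$ and the wall, $T$ is the part of $\p\O$ on the wall, and $\Gamma=\p\S$. We write $\nu$ for the outward unit normal of $\S$, $\mu$ for its outward unit conormal, and $E_{n+1}=(0,\dots,0,1)$.

\begin{theorem}[The half space]\label{thm-space}
For $\theta\in(0,\frac\pi2]$, every smooth, compact, embedded, mean convex $\theta$-capillary hypersurface $\S\subset\bar\rr^{n+1}_+$ satisfies
\begin{equation}\label{hk-space}
\int_\S\frac1H\,dA-\frac{n+1}{n}|\O|\ \ge\ \cos\theta\,\frac{\left(\int_\S\<\nu,E_{n+1}\>dA\right)^2}{\int_\S H\<\nu,E_{n+1}\>dA}=\cot\theta\,\frac{|T|^2}{|\Gamma|}.
\end{equation}
The $\theta$-capillary spherical caps are exactly the cases of equality.
\end{theorem}

\begin{theorem}[The half ball]\label{thm-ball}
For $\theta\in(0,\frac\pi2]$, every smooth, compact, embedded, mean convex hypersurface $\S\subset\bar\bb^{n+1}_+$ which is $\theta$-capillary in $\bb^{n+1}$ satisfies
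\begin{equation}\label{hk-ball}
\begin{aligned}
\int_\S\frac{x_{n+1}}H\,dA-\frac{n+1}{n}\int_\O x_{n+1}\,dx\ &\ge\ -\cos\theta\,\frac{\left(\int_\S\<\nu,E_{n+1}\>dA\right)^2}{\int_\S H\<\nu,E_{n+1}\>dA}\\
&=\ \cos\theta\,\frac{\left(\int_Tx_{n+1}\,dA\right)^2}{\int_\Gamma\<\mu,E_{n+1}\>ds}.
\end{aligned}
\end{equation}
The $\theta$-capillary spherical caps are exactly the cases of equality.
\end{theorem}

For $\theta=\frac\pi2$ the right hand sides are read as zero. For $\theta<\frac\pi2$ we will show that the denominators do not vanish. We allow all $n\ge1$, and in Theorem \ref{thm-ball} the hypersurface may touch $\{x_{n+1}=0\}$. As in \cite{JXZ23}, the Minkowski formula then gives an Alexandrov type theorem.

\begin{corollary}\label{cor}
If $\S$ is as in Theorem \ref{thm-space} or Theorem \ref{thm-ball} and $H$ is constant, then $\S$ is a spherical cap.
\end{corollary}

The proof in \cite{JXZ23} applies Reilly's formula, or a weighted version of it, to the solution of a mixed boundary value problem. Since $\O$ has an edge along $\Gamma$, this requires Lieberman's existence and regularity theory \cite{Lie86,Lie89} and a Fredholm alternative in weighted H\"older spaces. The extensions by Delgadino-Weser \cite{DW22} to almost flat walls and by Guimar\~aes \cite{Gui26} to substatic manifolds follow the same route.

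The method of normal segments has so far led to different inequalities. Jia-Wang-Xia-Zhang \cite{JWXZ25} used shifted parallel hypersurfaces to prove
\[
\int_\S\frac{1-\cos\theta\<\nu,E_{n+1}\>}{H}\,dA\ge\frac{n+1}{n}|\O|
\]
in the half space for all $\theta\in(0,\pi)$. They observe that this implies \eqref{hk-space} when $\<\nu,E_{n+1}\>\ge0$, and they leave the general comparison open. Wang-Xia \cite{WX24} obtained its analogue in the ball from a Finsler geodesic flow, assuming $\S\subset\{x_{n+1}>|\cos\theta|\}$. In \cite[Theorem 1.1]{DW22} the correction term is the volume of a ``pyramid'' over $T$. To our knowledge, Theorems \ref{thm-space} and \ref{thm-ball} have not been proved for $\theta<\frac\pi2$ without Reilly's formula.

Here is the idea in the half space. We run the argument of Montiel-Ros, but stop each segment when it reaches the wall and keep the unused part of $\frac1H$. The lines carrying the stopped segments cut the hyperplane $\{x_{n+1}=\ep\}$ in a set whose area, counted with multiplicity, is a polynomial $F(\ep)$ for small $\ep$. These segments cover $T$, so $F(0)\ge|T|$. They do not cross inside $\O$, and this gives $F'(0)\le\tan\theta\,|\Gamma|$. By the Cauchy-Schwarz inequality the unused part is at least $F(0)^2/F'(0)$, which proves \eqref{hk-space}. For the half ball the same proof works after the change of variables $x\mapsto(x_1,\dots,x_n,\frac12(1-|x|^2))$, which flattens the wall and has Jacobian $x_{n+1}$.

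Several ingredients are borrowed. The covering by touching balls comes from \cite{HK78,MR91}, and the use of the contact angle to exclude touching on $\Gamma$ appears in \cite{JWXZ25,DW22,WX24}. The differential inequality \eqref{ode} is the Euclidean case of the one used by Brendle \cite{Bre13}. Our change of variables is the classical passage to a projective model of hyperbolic space, and it straightens the hyperbolic normal geodesics with which \cite[Section 2]{WX24} treats $\theta=\frac\pi2$. What we add is the estimate of the unused part through $F$, and the observation that in these coordinates the two containers require the same computation.

\section{Preliminaries}\label{sec2}

Let $B$ be $\rr^{n+1}_+$ or $\bb^{n+1}$, with outward unit normal $\bar N$. The setting is that of \cite{JXZ23}: $\O$ is a bounded connected open subset of $\rr^{n+1}_+$ or $\bb^{n+1}_+$ respectively, and
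\[
\S=\overline{\p\O\cap B},\qquad T=\p\O\cap\p B,\qquad \Gamma=\S\cap\p B=\p\S=\p T\ne\emptyset .
\]
The principal curvatures of $\S$ with respect to $\nu$ are $\kappa_1\le\dots\le\kappa_n$, and $H=\sum\kappa_i>0$. The capillary condition reads
\begin{equation}\label{angle}
\bar N=\sin\theta\,\mu-\cos\theta\,\nu\quad\text{along }\Gamma .
\end{equation}
We denote the Euclidean gradient by $\bar\n$ and write $x=(x',x_{n+1})$.

Define functions $r$, $V$ and a constant vector $e$ by
\[
\begin{array}{llll}
r=x_{n+1},&V=1,&e=E_{n+1}&\text{ if }B=\rr^{n+1}_+,\\[2pt]
r=\frac12(1-|x|^2),&V=x_{n+1},&e=-E_{n+1}&\text{ if }B=\bb^{n+1}.
\end{array}
\]
In both cases $B=\{r>0\}$, $\bar\n r=-\bar N$ on $\p B$, $\<\bar\n r,e\>=V$, and the Hessian of $r$ is a multiple of the identity. Moreover $V\ge0$ on $\bar\O$, and $V>0$ on $\bar\O\setminus\S$. Put
\[
\Psi(x)=(x',r(x)).
\]
This map is injective on $\{V\ge0\}$, and there $|\det d\Psi|=V$. Hence $\Psi(\O)$ is an open set of volume $\int_\O V\,dx$ with boundary $\Psi(\S)\cup\Psi(T)$. Its closure has the horizontal slices
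\[
S_\ep=\{x':x\in\bar\O,\ r(x)=\ep\}\subset\rr^n .
\]

\begin{lemma}\label{lem-id}
For small $\ep\ge0$ we have $|S_\ep|=\int_{\S\cap\{r>\ep\}}\<\nu,e\>dA$. Moreover
\[
|S_0|=\int_TV\,dA,\qquad L:=-\int_\Gamma\<\mu,e\>ds=\int_\S H\<\nu,e\>dA .
\]
\end{lemma}

\begin{proof}
The projection $x\mapsto x'$ of $\bar\O\cap\{r=\ep\}$ onto $S_\ep$ is injective and has Jacobian $\<\bar\n r,e\>/|\bar\n r|$, which equals $V$ when $\ep=0$. So the first two identities follow from the divergence theorem for $e$ in $\O\cap\{r>\ep\}$. The last one holds because the tangential part of $e$ has divergence $-H\<\nu,e\>$ on $\S$.
\end{proof}

In the half space $L=\sin\theta\,|\Gamma|$ by \eqref{angle}. Lemma \ref{lem-id} therefore shows that the two right hand sides in \eqref{hk-space} agree, as do those in \eqref{hk-ball}, and that both inequalities take the form
\begin{equation}\label{main}
\int_\S\frac VH\,dA-\frac{n+1}{n}\int_\O V\,dx\ \ge\ \frac{\cos\theta}{L}\left(\int_TV\,dA\right)^2 .
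\end{equation}

Next we extend $\Psi$ from points to spheres. To a function $f(p)=|p-z|^2-t^2$ with $t\ge0$ we attach the point
\[
c(f)=z\ \text{ if }B=\rr^{n+1}_+,\qquad c(f)=\left(z',\tfrac12(1-f(0))\right)\ \text{ if }B=\bb^{n+1}.
\]

\begin{lemma}\label{lem-c}
We have $c(f_1)=c(f_2)$ if and only if $f_1-f_2$ is a constant multiple of $V$. If $z=x-t\eta$ with $|\eta|=1$, then
\begin{equation}\label{centre}
c(f)=\left(x'-t\eta',\ r(x)-t\<\bar\n r(x),\eta\>\right)=\Psi(x)-t\,d\Psi_x(\eta).
\end{equation}
In particular $c(|\cdot-x|^2)=\Psi(x)$.
\end{lemma}

\begin{proof}
The first claim follows from $f(p)=|p|^2-2\<p,z\>+f(0)$. The second is clear in the half space, and in the ball it follows from $f(0)=|x|^2-2t\<x,\eta\>$.
\end{proof}

We use the area formula in the following form \cite[Section 3.3]{EG15}. If $\phi$ is a $C^1$ map between Riemannian manifolds of the same dimension and $A$ is a Borel set, then $|\phi(A)|\le\int_A\operatorname{Jac}\phi$, with equality if $\phi$ is injective on $A$.

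\section{Interior touching balls}\label{sec3}

For $x\in\S$ and $t\ge0$, let $f_{x,t}(p)=|p-x+t\nu(x)|^2-t^2$. Then $D(x,t)=\{f_{x,t}<0\}$ is the open ball of radius $t$ centered at $x-t\nu(x)$. With $w=\<\bar\n r,\nu\>$, put
\[
\zeta(x,t)=c(f_{x,t})=\Psi(x)-t\,d\Psi_x(\nu)=(x'-t\nu',\ r-tw).
\]
In the half space this is the usual normal map $x-t\nu$. By \eqref{angle}, $w=\cos\theta$ on $\Gamma$.

The open set $\S^\circ=\{x\in\S\setminus\Gamma:V(x)>0\}$ is dense in $\S$, because $\S$ has no flat piece. For $x\in\S^\circ$ define
\[
\tau(x)=\max\{t\ge0:\ D(x,t)\cap\S=\emptyset\ \text{ and }\ tw(x)\le r(x)\}.
\]
The function $\tau$ is upper semicontinuous, and $0<\tau\le1/\kappa_n\le n/H$. The segments $\zeta(x,[0,\tau(x)])$ which reach the wall are those starting from the Borel set
\[
G=\{x\in\S^\circ:\ \tau(x)w(x)=r(x)\}.
\]

\begin{lemma}[Covering]\label{lem-cover}
Each point of $\Psi(\O)$ has the form $\zeta(x,t)$ with $x\in\S^\circ$ and $0<t\le\tau(x)$. If $\theta<\frac\pi2$, each point of $\Psi(T\setminus\Gamma)$ has the form $\zeta(x,\tau(x))$ with $x\in G$.
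\end{lemma}

\begin{proof}
Let $y\in\O$, or let $y\in T\setminus\Gamma$ and $\theta<\frac\pi2$. Take the largest $\lambda>0$ such that $f=|\cdot-y|^2-\lambda V$ is nonnegative on $\S$. Then $f(x)=0$ for some $x\in\S$, and $V(x)>0$ because $x\neq y$. The ball $D=\{f<0\}$ contains $y$ and misses $\S$. Since $D\cap B$ is connected, $D\cap B\subset\O$. Let $t$ be the radius of $D$ and $\eta$ its outward unit normal at $x$. By Lemma \ref{lem-c},
\begin{equation}\label{touch}
\Psi(y)=c(f)=\Psi(x)-t\,d\Psi_x(\eta).
\end{equation}

Suppose that $x\in\Gamma$. The last coordinate of \eqref{touch} gives $t\<\bar N,\eta\>=r(y)\ge0$. Thus $-\bar N$ belongs to the tangent cone $\{v:\<v,\eta\>\le0,\ \<v,\bar N\>\le0\}$ of $D\cap B$ at $x$, and to its interior if $y\in\O$. As $D\cap B\subset\O$, this cone lies in $\{v:\<v,\nu\>\le0\}$. So $\cos\theta=\<-\bar N,\nu\>\le0$, with strict inequality if $y\in\O$. This contradicts our assumption on $\theta$.

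Hence $x\in\S^\circ$, and $D$ touches $\S$ from inside, so that $\eta=\nu(x)$. Now \eqref{touch} reads $\Psi(y)=\zeta(x,t)$, and $r(x)-tw(x)=r(y)\ge0$ gives $t\le\tau(x)$. If $y\in T$, then $tw(x)=r(x)>0$, so $t=\tau(x)$ and $x\in G$.
\end{proof}

\begin{lemma}[No crossing]\label{lem-inj}
The map $\zeta$ sends $\{(x,t):x\in\S^\circ,\ 0<t<\tau(x)\}$ injectively into $\Psi(\O)$.
\end{lemma}

\begin{proof}
Let $(x_1,t_1)$ belong to this set. Suppose that $\zeta(x_2,t_2)=\zeta(x_1,t_1)$, where $x_2\in\S$, $t_2\ge0$ and $D(x_2,t_2)\cap\S=\emptyset$. The functions $f_j=f_{x_j,t_j}$ are nonnegative on $\S$, and $f_1-f_2=aV$ for a constant $a$ by Lemma \ref{lem-c}. Evaluation at $x_1$ gives $a\le0$. Evaluation at $x_2$ then gives $f_1(x_2)\le0$, so
\[
x_2\in\overline{D(x_1,t_1)}\subset D(x_1,\tau(x_1))\cup\{x_1\}.
\]
Hence $x_2=x_1$, and $t_2=t_1$ because $d\Psi_{x_1}$ is invertible.

This proves injectivity. The case $t_2=0$ shows that the open segment $\zeta(x_1,(0,\tau(x_1)))$ misses $\Psi(\S)$. It also misses $\Psi(T)$, since its last coordinate is positive. Its initial velocity $d\Psi(-\nu)$ points into $\Psi(\O)$, so it stays in $\Psi(\O)$.
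\end{proof}

\section{The cases of half space and half ball}\label{sec4}

Let $e_1,\dots,e_n$ be orthonormal principal directions of $\S$. Since $\bar\n^2r(e_i,\nu)=0$, we have $\p_{e_i}w=\kappa_i\,\p_{e_i}r$. Therefore $\p_{e_i}\zeta=(1-t\kappa_i)\,d\Psi(e_i)$ and $\p_t\zeta=-d\Psi(\nu)$, and in both containers
\begin{equation}\label{jac}
\operatorname{Jac}\zeta=V(x)\,|J(x,t)|,\qquad J(x,t)=\prod_{i=1}^n(1-t\kappa_i).
\end{equation}
For $0\le t<1/\kappa_n$ put $H_t=\sum_i\frac{\kappa_i}{1-t\kappa_i}$. Then $\p_tJ=-H_tJ$, and
\[
\p_tH_t=\sum_i\frac{\kappa_i^2}{(1-t\kappa_i)^2}\ge\frac{H_t^2}{n},
\]
with equality only if $x$ is umbilical. So $H_t\ge H>0$, and $Q=J/H_t$ satisfies
\begin{equation}\label{ode}
\p_tQ=-J\left(1+\frac{\p_tH_t}{H_t^2}\right)\le-\frac{n+1}{n}J,\qquad Q(x,0)=\frac1H .
\end{equation}
Extend $Q$ continuously by $0$ at $t=1/\kappa_n$. On the whole interval $0\le t\le\tau(x)$, the functions $J$, $Q$ and $-\p_tJ$ are then nonnegative, and
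\begin{equation}\label{square}
J^2=Q\cdot(-\p_tJ).
\end{equation}

\begin{proposition}\label{prop-vol}
We have
\[
\int_\S\frac VH\,dA-\frac{n+1}{n}\int_\O V\,dx\ \ge\ \int_{\S^\circ}V\,Q(x,\tau(x))\,dA .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem-cover}, the area formula, \eqref{jac} and \eqref{ode},
\[
\int_\O V\,dx=|\Psi(\O)|\le\int_{\S^\circ}V\int_0^{\tau}J\,dt\,dA\le\frac{n}{n+1}\int_{\S^\circ}V\left(\frac1H-Q(x,\tau)\right)dA.\qedhere
\]
\end{proof}

Now assume $\theta<\frac\pi2$. On $G$ we have $w=r/\tau\ge rH/n$, while $w=\cos\theta>0$ on $\Gamma=\S\cap\{r=0\}$. By compactness of $\S$ it follows that $\inf_Gw>0$. Hence
\[
F(\ep)=\int_G\frac Vw\,J\left(x,\frac{r-\ep}{w}\right)dA
\]
is a polynomial in $\ep$ with finite coefficients.

\begin{proposition}\label{prop-wall}
If $\theta<\frac\pi2$, then $F(0)\ge\int_TV\,dA$ and $F'(0)\le L/\cos\theta$.
\end{proposition}

\begin{proof}
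Define $\pi_\ep:\S\cap\{w>0\}\to\rr^n$ by
\[
(\pi_\ep(x),\ep)=\zeta\left(x,\frac{r-\ep}{w}\right).
\]
Taking the Jacobian of both sides in the variables $(x,\ep)$ and using \eqref{jac}, we see that $\operatorname{Jac}\pi_\ep$ is the absolute value of the integrand of $F(\ep)$. For $\ep\geq 0$ this integrand is nonnegative on $G\cap\{r>\ep\}$. By Lemma \ref{lem-cover}, $\pi_0(G)$ covers $S_0$ up to the projection of $\Gamma$, a null set. Thus
\[
F(0)\ge|S_0|=\int_TV\,dA .
\]

Let $\ep>0$ be small. On $G\cap\{r>\ep\}$ we have $0<(r-\ep)/w<\tau$. By Lemma \ref{lem-inj}, $\pi_\ep$ maps this set injectively into $S_\ep$, so it contributes at most $|S_\ep|$ to $F(\ep)$. The rest of $G$ lies in $C_\ep=\S\cap\{r\le\ep\}$. This is a collar of $\Gamma$ of width $\ep/\sin\theta+O(\ep^2)$, since $\<\bar\n r,\mu\>=-\sin\theta$ on $\Gamma$. On $C_\ep$ the integrand is $V/\cos\theta+O(\ep)$, and $V\ge0$. Using Lemma \ref{lem-id}, we obtain
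\begin{align*}
F(\ep)-F(0)&\le|S_\ep|-|S_0|+\int_{C_\ep}\frac{V}{\cos\theta}\,dA+O(\ep^2)\\
&=\int_{C_\ep}\left(\frac V{\cos\theta}-\<\nu,e\>\right)dA+O(\ep^2)\\
&=\frac{\ep}{\sin\theta}\int_\Gamma\left(\frac V{\cos\theta}-\<\nu,e\>\right)ds+O(\ep^2).
\end{align*}
By \eqref{angle}, $V=-\<\bar N,e\>=\cos\theta\<\nu,e\>-\sin\theta\<\mu,e\>$ on $\Gamma$. So the last line equals $\ep L/\cos\theta+O(\ep^2)$.
\end{proof}

\begin{proof}[{\bf Proof of the inequalities in Theorems \ref{thm-space} and \ref{thm-ball}}]
For $\theta=\frac\pi2$, \eqref{main} follows from Proposition \ref{prop-vol}. For $\theta<\frac\pi2$, evaluate $J$, $\p_tJ$ and $Q$ at $(x,\tau(x))$. By \eqref{square} and the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
\begin{aligned}
F(0)^2=\left(\int_G\frac{VJ}{w}\,dA\right)^2&\le\int_GVQ\,dA\int_G\frac{-V\p_tJ}{w^2}\,dA\\
&=F'(0)\int_GVQ\,dA .
\end{aligned}
\end{equation}
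Since $\int_TV\,dA>0$, Proposition \ref{prop-wall} now shows that $L>0$ and
\[
\int_GVQ\,dA\ge\frac{\cos\theta}{L}\left(\int_TV\,dA\right)^2 .
\]
Together with Proposition \ref{prop-vol}, this is \eqref{main}.
\end{proof}

\section{The case of equality}\label{sec5}

\begin{proof}[{\bf Proof of the equality statements in Theorems \ref{thm-space} and \ref{thm-ball}}]
Suppose first that $\S$ is a $\theta$-capillary spherical cap, so that $\O=B\cap\{f<0\}$ with $f(p)=|p-z|^2-R^2$. Applying \eqref{centre} at a point of $\Gamma$ gives
\begin{equation}\label{depth}
c(f)_{n+1}=-R\cos\theta .
\end{equation}
The vector field $Y(p)=V(p)(p-z)-\frac12f(p)\bar\n V$ has divergence $(n+1)V$. It equals $RV\nu$ on $\S$, and $\<Y,\bar N\>=V\,c(f)_{n+1}$ on $\p B$. Hence
\[
(n+1)\int_\O V\,dx=R\int_\S V\,dA-R\cos\theta\int_TV\,dA .
\]
Since $H=n/R$ and $L=H\int_TV\,dA$, this is equality in \eqref{main}.

Conversely, suppose that equality holds in \eqref{main}. Then equality holds in \eqref{ode} on $[0,\tau(x))$ for almost every $x\in\S^\circ$. For $n\ge2$ it follows that $\S$ is totally umbilical.

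For $n=1$, write $\kappa=H$ and use a dot for differentiation by arc length. If $\theta=\frac\pi2$, then $Q(x,\tau)=0$ almost everywhere on $\S^\circ$. If $\theta<\frac\pi2$, this holds almost everywhere on $\S^\circ\setminus G$, and \eqref{cs} is an equality. So at almost every $x\in\S^\circ$, either $\tau=1/\kappa$, or else $x\in G$ and $w/H_\tau=w/\kappa-r$ takes a fixed value. In the first case $\S$ does not cross its osculating circle at $x$, so $\dot\kappa(x)=0$. For the second case, note that $\dot w=\kappa\dot r$, so $w/\kappa-r$ has derivative $-w\dot\kappa/\kappa^2$. This derivative vanishes almost everywhere on a level set, and $w>0$ on $G$. Thus $\dot\kappa\equiv0$.

In all dimensions, then, each component $\S_j$ of $\S$ lies on the boundary of a ball $D_j$ with outward normal $\nu$. The set $\S_j\cap B$ is open and closed in the connected set $\p D_j\cap B$, so the two coincide. Since $\O$ is connected, $\O\subset D_j$. In particular $\bar D_j$ meets $\p B$, so $\S_j$ is a $\theta$-capillary cap. If there were two components, each would lie in the ball of the other. Then $D_1\cup D_2$ would have no boundary point in $B$, and would contain $B$. This is impossible in the half space. It is also impossible in the ball, where \eqref{depth} shows that $0\notin D_j$. Hence $\S$ is a single cap.
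\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
Let $X=x$ in the half space and $X=x_{n+1}x-\frac12(1+|x|^2)E_{n+1}$ in the ball. This field is tangent to $\p B$ and has divergence $(n+1)V$. For $\theta$-capillary hypersurfaces, the Minkowski formula \cite{AS16,WX19} states that
\[
n\int_\S\left(V-\cos\theta\<\nu,e\>\right)dA=\int_\S H\<X,\nu\>dA .
\]
If $H$ is constant, the right hand side is $(n+1)H\int_\O V\,dx$, and $L=H\int_TV\,dA$. By Lemma \ref{lem-id}, equality therefore holds in \eqref{main}.
\end{proof}

\end{document}
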